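\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}_1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A stick-breaking proof of closability\\ for the two-parameter Dirichlet process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Let $0\le\alpha<1$, $\theta>-\alpha$, and let $\Pi_{\alpha,\theta,\nu_0}$ be the two-parameter Dirichlet process with base distribution $\nu_0$ on a type space $S$. For $\alpha=1/2$ and $S=\N$, Feng and Sun proved that the form
$$
\cE(F,G)=\frac12\int_{\cP(S)}\langle\nabla F(\mu),\nabla G(\mu)\rangle_\mu\,\Pi_{\alpha,\theta,\nu_0}(d\mu),
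$$
defined on cylinder functions, is closable, and that its closure is a quasi-regular Dirichlet form associated with a reversible diffusion. We give a short proof of their theorem. The form is diagonal in the independent Beta variables that define $\Pi_{\alpha,\theta,\nu_0}$, so its closability reduces to that of $d/du$ on an interval. The proof works for every $\alpha$. It extends to any base distribution on a Polish space, and thereby settles the closability question that Feng and Sun left open for diffuse $\nu_0$.

\section{Introduction}

Fix $0\le\alpha<1$ and $\theta>-\alpha$. Let $S$ be a Polish space, $\cP(S)$ the space of Borel probability measures on $S$ with the weak topology, and $\nu_0\in\cP(S)$. Take independent random variables $U_1,\xi_1,U_2,\xi_2,\dots$, where $U_k$ has law $Beta(1-\alpha,\theta+k\alpha)$ and $\xi_k$ has law $\nu_0$. Put
\begin{equation}\label{def}
R_k=\prod_{j<k}(1-U_j),\qquad V_k=R_kU_k,\qquad \Theta=\sum_{k=1}^\infty V_k\delta_{\xi_k}.
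\end{equation}
Almost surely $R_k\downarrow0$, that is, $\sum_kV_k=1$. The ranked masses have the Poisson-Dirichlet distribution $PD(\alpha,\theta)$ of \cite{PY}. The law $\Pi=\Pi_{\alpha,\theta,\nu_0}$ of $\Theta$ is the two-parameter Dirichlet process, or Pitman-Yor process. The labels $\xi_k$ are i.i.d.\ and independent of the masses, so ranking the masses in (\ref{def}) would give the same law $\Pi$.

Write $\langle\phi,\mu\rangle=\int\phi\,d\mu$, and let
$$
\langle\phi,\psi\rangle_\mu=\langle\phi\psi,\mu\rangle-\langle\phi,\mu\rangle\langle\psi,\mu\rangle
$$
be the covariance under $\mu$. A cylinder function is a function
\begin{equation}\label{cyl}
F(\mu)=f(\langle\phi_1,\mu\rangle,\dots,\langle\phi_d,\mu\rangle),
\end{equation}
where $d\ge1$, $f\in C^\infty(\R^d)$, and the $\phi_i$ are bounded Borel functions on $S$. Its gradient at $\mu$ is the function
$$
\nabla F(\mu)=\sum_{i=1}^d\partial_if(\langle\phi_1,\mu\rangle,\dots,\langle\phi_d,\mu\rangle)\,\phi_i
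$$
on $S$. We study the bilinear form
\begin{equation}\label{form}
\cE(F,G)=\frac12\int_{\cP(S)}\langle\nabla F(\mu),\nabla G(\mu)\rangle_\mu\,\Pi(d\mu).
\end{equation}

When $\alpha=0$, this is the form of the Fleming-Viot process with parent independent mutation. It was studied in \cite{ORS}, and its closure was recently described by a chaos expansion in \cite{LP}. When $\alpha>0$, Petrov \cite{P} constructed an unlabelled diffusion that is reversible for $PD(\alpha,\theta)$. The labelled problem for (\ref{form}) was taken up by Feng and Sun in \cite{FS10}. Their main result in \cite[Theorem 2.1]{FS} solves it for $\alpha=1/2$ and $S=\N$. Their proof starts from Carlton's formula \cite{C} for the density of $(\Theta(1),\dots,\Theta(d))$, which is special to $\alpha=1/2$. They compute the generators of the projected forms, bound them in $L^2$ uniformly in $d$, and apply the divergence theorem on the simplex. For quasi-regularity and locality they refer to the arguments of \cite{S}.

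For diffuse $\nu_0$, it is shown in \cite{FS} that cylinder functions need not lie in the domain of the generator, and closability is left open. The recent paper \cite{FS26} proves closability for forms with smaller diffusion coefficients by finding their generators, and returns to (\ref{form}) for $\alpha=1/2$ through its Mosco limit. Measure-valued diffusions with stationary distribution $\Pi$ were constructed pathwise in \cite{FRSW}. We do not address whether they coincide with the processes obtained below.

The purpose of this paper is to prove the theorem of Feng and Sun directly from the definition (\ref{def}). The one computation needed is the formula for the variance of a mixture of two measures. It shows that (\ref{form}) is a sum of nonnegative terms, each involving the derivative in a single variable $U_k$. No finite-dimensional density of $\Theta$, no generator and no dimension-free estimate enters. In particular, we neither use nor recover the description of the generator in \cite[Theorem 2.2]{FS}.

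The ingredients have precedents. With finitely many alleles, stick-breaking coordinates are the classical way to separate variables in the Wright-Fisher equation; see \cite{K,BBM}. Feng and Wang \cite{FW} used the variables $U_k$ to build a different diffusion, in which they move independently. Proving closability one coordinate at a time is the method of Albeverio and R\"ockner \cite{AR}, and differentiation in the masses of a random discrete measure is used in \cite{CKL}. The construction of a compact nest from a function of finite energy is also standard. What we add is the observation that (\ref{form}) itself is diagonal in the $U_k$, so that these tools apply to it.

Section 2 contains the proof for $S=\N$, including quasi-regularity and locality. In Section 3 we make the small changes needed for a general type space and deduce the Mosco convergence of the projection forms.

\section{The model on a countable type space}

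In this section $S=\N$, $\nu_0\in\cP(\N)$ is arbitrary, and
$$
\cF=\{F(\mu)=f(\mu(1),\dots,\mu(d)):f\in C^\infty(\R^d),\ d\ge1\}.
$$
The case $\alpha=1/2$ of the following result is \cite[Theorem 2.1]{FS}.

\begin{thm}\label{main}
For all $0\le\alpha<1$ and $\theta>-\alpha$, the form $(\cE,\cF)$ is closable on $L^2(\cP(\N);\Pi)$. Its closure $(\cE,D(\cE))$ is a local, quasi-regular Dirichlet form. The associated diffusion in $\cP(\N)$ is conservative and time-reversible, and has $\Pi$ as stationary distribution.
\end{thm}

We first recall three textbook facts. Let $(\cE,D(\cE))$ be a densely defined, closed, symmetric form on the $L^2$ space of a Borel probability measure on a Polish space. The domain $D(\cE)$ carries the inner product $\cE_1=\cE+(\cdot,\cdot)_{L^2}$.

\begin{itemize}
\item[(A)] The form is a Dirichlet form if, for all $F$ in a dense subspace of $D(\cE)$ and all smooth $\varphi$ with $\varphi(0)=0$ and $|\varphi'|\le1$, we have $\varphi(F)\in D(\cE)$ and $\cE(\varphi(F),\varphi(F))\le\cE(F,F)$. In that case $F^+\in D(\cE)$ and $\cE(F^+,F^+)\le\cE(F,F)$ for every $F\in D(\cE)$ \cite[Section I.4]{MR}.

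\item[(B)] A Dirichlet form is quasi-regular if the following two conditions hold \cite[Definition IV.3.1]{MR}.

(B1) The continuous functions in $D(\cE)$ are dense in $D(\cE)$, and countably many of them separate points.

(B2) There are compact sets $K_1\subset K_2\subset\cdots$ such that the elements of $D(\cE)$ vanishing a.e.\ outside some $K_n$ are dense in $D(\cE)$.

\item[(C)] If a quasi-regular Dirichlet form satisfies $\cE(F,G)=0$ whenever $FG=0$ a.e., then it is local. It is then properly associated with a diffusion, that is, a strong Markov process whose paths are continuous up to the lifetime \cite[Theorems IV.3.5 and V.1.11]{MR}.
\end{itemize}

For a function $F$ on $\cP(S)$, we regard $\widehat F=F(\Theta)$ as a function of the independent variables $U_j\in(0,1)$ and $\xi_j\in S$. We write $\partial_k$ for the derivative in $U_k$ with all the other variables fixed. We work on the almost sure event $\{R_j\to0\}$, which is unaffected by changing one variable.

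\begin{lem}\label{diag}
For cylinder functions $F$ and $G$,
\begin{equation}\label{key}
\cE(F,G)=\frac12\sum_{k=1}^\infty E\big[a_k\,\partial_k\widehat F\,\partial_k\widehat G\big],
\qquad a_k:=\frac{U_k(1-U_k)}{R_k}.
\end{equation}
\end{lem}

\noindent{\bf Proof.}\quad The probability measure $\Theta_k=R_k^{-1}\sum_{j\ge k}V_j\delta_{\xi_j}$ depends only on $(U_j,\xi_j)_{j\ge k}$, and
$$
\Theta=\sum_{j<k}V_j\delta_{\xi_j}+R_k\Theta_k,\qquad
\Theta_k=U_k\delta_{\xi_k}+(1-U_k)\Theta_{k+1}.
$$
Thus $\Theta$ is an affine function of $U_k$. With $\phi=\nabla F(\Theta)$, the chain rule gives
$$
\partial_k\widehat F=R_k\langle\phi,\delta_{\xi_k}-\Theta_{k+1}\rangle.
$$
The variance of $\phi$ under the mixture $\Theta_k$ is
$$
\langle\phi,\phi\rangle_{\Theta_k}=(1-U_k)\langle\phi,\phi\rangle_{\Theta_{k+1}}+U_k(1-U_k)\langle\phi,\delta_{\xi_k}-\Theta_{k+1}\rangle^2 .
$$
Multiplying by $R_k$, we get
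$$
R_k\langle\phi,\phi\rangle_{\Theta_k}-R_{k+1}\langle\phi,\phi\rangle_{\Theta_{k+1}}=a_k(\partial_k\widehat F)^2.
$$
Sum over $k$. Since $\phi$ is bounded and $R_k\to0$, the left side telescopes to $\langle\phi,\phi\rangle_\Theta$. Taking expectations proves (\ref{key}) for $G=F$, and polarization gives the general case.\hfill$\Box$

\vskip 0.4cm
\noindent{\bf Proof of Theorem \ref{main}.}\quad The algebra $\cF$ consists of bounded functions, contains the constants and generates the Borel $\sigma$-algebra. Hence it is dense in $L^2(\Pi)$.

\medskip
\noindent{\it Step 1: closability.} Let $F_n\in\cF$ be an $\cE$-Cauchy sequence with $F_n\to F$ in $L^2(\Pi)$. By (\ref{key}) and the completeness of $L^2$ spaces, there are random variables $h_k$ such that
\begin{equation}\label{lim}
E\big[(\widehat F_n-\widehat F)^2\big]+\sum_{k=1}^\infty E\big[a_k(\partial_k\widehat F_n-h_k)^2\big]\longrightarrow0 .
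\end{equation}
Fix $k$. Both $a_k$ and the density of $U_k$ are positive continuous functions of $U_k\in(0,1)$. By (\ref{lim}) and Fubini's theorem, there is therefore a subsequence along which, for almost every value of the other variables,
$$
\widehat F_n\to\widehat F\quad\text{and}\quad\partial_k\widehat F_n\to h_k\qquad\text{in }L^2_{\rm loc}(0,1)\text{ as functions of }U_k .
$$
So $h_k$ is the weak derivative of $\widehat F$ in $U_k$. If $F=0$ a.e., then $h_k=0$ a.s.\ for every $k$, and (\ref{lim}) says that $\cE(F_n,F_n)\to0$. This proves closability. (Constant sequences show, in particular, that $\cE$ is well defined on $\Pi$-equivalence classes.) We have also shown that (\ref{key}) holds on all of $D(\cE)$, with $\partial_k$ the weak derivative.

\medskip
\noindent{\it Step 2: the Markov property and locality.} If $F\in\cF$ and $\varphi$ is smooth, then $\varphi(F)\in\cF$ and $\nabla\varphi(F)=\varphi'(F)\nabla F$. By (A), the closure is a Dirichlet form. The weak derivative of a function on an interval vanishes a.e.\ on the zero set of that function. Hence, if $F,G\in D(\cE)$ and $FG=0$ a.e., every term of (\ref{key}) is zero, and $\cE(F,G)=0$.

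\medskip
\noindent{\it Step 3: quasi-regularity.} Condition (B1) holds because the functions in $\cF$ are continuous and the coordinates $\mu(i)$ separate points.

For (B2), choose finite sets $C_1\subset C_2\subset\cdots$ with $\nu_0(S\setminus C_k)\le4^{-k}$, and put $t_k(\mu)=1-\mu(C_k)$. Then $t_k\in\cF$ and, since $E[\Theta]=\nu_0$,
$$
\cE_1(t_k,t_k)=\int\Big(\frac12t_k(1-t_k)+t_k^2\Big)d\Pi\le\int t_k\,d\Pi\le4^{-k}.
$$
Consequently $W=\sum_kt_k$ belongs to $D(\cE)$. The set $K_n=\{W\le n\}$ is closed, because $W$ is lower semicontinuous. It is tight, because $t_k\le W/k\le n/k$ on $K_n$. So it is compact by Prohorov's theorem.

Let $F\in\cF$ with $0\le F\le1$; such functions span $\cF$. The functions $F_n=(F-W/n)^+$ vanish outside $K_n$, converge to $F$ in $L^2(\Pi)$, and are bounded in $D(\cE)$ by (A). Hence they converge to $F$ weakly in $D(\cE)$. A linear subspace has the same weak and strong closure, so (B2) follows.

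\medskip
\noindent{\it Step 4: the process.} By (C), the form is local and has an associated diffusion. Let $(T_t)$ be its semigroup. Since $1\in\cF$ and $\cE(1,1)=0$, we have $T_t1=1$, so the diffusion is conservative. The symmetry $\int F\,T_tG\,d\Pi=\int G\,T_tF\,d\Pi$ is its time-reversibility, and the choice $G=1$ shows that $\Pi$ is stationary.\hfill$\Box$

\begin{rem}
{\rm The Beta laws played no special role. The proof applies to any random measure (\ref{def}) for which $R_k\to0$ and the independent variables $U_k$ have positive continuous densities on $(0,1)$.}
\end{rem}

\section{The model on a general type space}

Now let $S$ be any Polish space and $\nu_0$ any element of $\cP(S)$, and let $\cF$ be the class of all cylinder functions (\ref{cyl}). Locally compact separable metric spaces are Polish, so this includes the setting of \cite[Section 3]{FS}.

\begin{thm}\label{general}
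For all $0\le\alpha<1$ and $\theta>-\alpha$, the conclusions of Theorem \ref{main} hold for $(\cE,\cF)$ on $L^2(\cP(S);\Pi)$.
\end{thm}

\noindent{\bf Proof.}\quad The assumption $S=\N$ was used only in Step 3. For (B2), take the sets $C_k$ compact instead of finite, which is possible because $\nu_0$ is tight. Then $t_k$ belongs to $\cF$ and is lower semicontinuous, and the argument is unchanged.

For (B1), let $F$ be as in (\ref{cyl}). Suppose that $\phi_i^n\to\phi_i$ $\nu_0$-a.e., where the $\phi_i^n$ are uniformly bounded Borel functions, and define $F_n$ by replacing each $\phi_i$ with $\phi_i^n$. Almost surely, $\phi_i^n(\xi_k)\to\phi_i(\xi_k)$ for all $i$ and $k$. Hence $F_n(\Theta)\to F(\Theta)$ and $\nabla F_n(\Theta)\to\nabla F(\Theta)$ in $L^2(S;\Theta)$, almost surely and boundedly. Dominated convergence gives
\begin{equation}\label{approx}
\cE_1(F_n-F,F_n-F)\to0 .
\end{equation}
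The $\phi_i^n$ can be chosen continuous, so the continuous cylinder functions are dense in $D(\cE)$. Finally, countably many functions $\mu\mapsto\langle\phi,\mu\rangle$, with $\phi$ bounded and continuous, separate the points of $\cP(S)$.\hfill$\Box$

\vskip 0.4cm
It follows that the relaxation of $(\cE,\cF)$ considered in \cite[Section 3.2]{FS} is simply its closure. The convergence of the projection forms then becomes a statement about orthogonal projections.

Fix a sequence of finite Borel partitions of $S$, each refining the previous one, which together generate the Borel $\sigma$-algebra up to $\nu_0$-null sets. Let $\cF_k$ be the set of smooth functions of the masses of the cells of the $k$-th partition, and let $D_k$ be its closure in $D(\cE)$. (The generating condition is implicit in \cite{FS}, where the density of $\bigcup_k\cF_k$ in $L^2(\Pi)$ is used.) Denote by $G_\beta$ and $G_\beta^k$, $\beta>0$, the resolvents of $(\cE,D(\cE))$ and $(\cE,D_k)$. Thus $G_\beta^kF$ is the element of $D_k$ satisfying $\cE_\beta(G_\beta^kF,H)=(F,H)_{L^2}$ for all $H\in D_k$, where $\cE_\beta=\cE+\beta(\cdot,\cdot)_{L^2}$.

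\begin{cor}
For every $F\in L^2(\Pi)$ and $\beta>0$, we have $G_\beta^kF\to G_\beta F$ in $D(\cE)$. Moreover, $(\cE,D_k)$ converges to $(\cE,D(\cE))$ in the sense of Mosco.
\end{cor}

\noindent{\bf Proof.}\quad In (\ref{approx}), let $\phi_i^n$ be the conditional expectation of $\phi_i$ under $\nu_0$ given the $n$-th partition. By the martingale convergence theorem, the increasing closed subspaces $D_k$ have dense union in $D(\cE)$. Since $G_\beta^kF$ is the $\cE_\beta$-orthogonal projection of $G_\beta F$ onto $D_k$, it converges to $G_\beta F$. Strong convergence of the resolvents is equivalent to Mosco convergence \cite[Theorem 2.4.1]{M}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AR} S. Albeverio and M. R\"ockner. Classical Dirichlet forms on topological vector spaces: closability and a Cameron-Martin formula. {\it J. Funct. Anal.} {\bf 88}, 395--436 (1990).

\bibitem{BBM} G.J. Baxter, R.A. Blythe and A.J. McKane. Exact solution of the multi-allelic diffusion model. {\it Math. Biosci.} {\bf 209}, 124--170 (2007).

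\bibitem{C} M.A. Carlton. A family of densities derived from the three-parameter Dirichlet process. {\it J. Appl. Probab.} {\bf 39}, 764--774 (2002).

\bibitem{CKL} D. Conache, Yu.G. Kondratiev and E. Lytvynov. Equilibrium diffusion on the cone of discrete Radon measures. arXiv:1503.04166 (2015).

\bibitem{FS10} S. Feng and W. Sun. Some diffusion processes associated with two parameter Poisson-Dirichlet distribution and Dirichlet process. {\it Probab. Theory Relat. Fields} {\bf 148}, 501--525 (2010).

\bibitem{FS} S. Feng and W. Sun. A dynamic model for the two-parameter Dirichlet process. {\it Potential Anal.} {\bf 51}, 147--164 (2019). Numbering as in arXiv:1706.06146.

\bibitem{FS26} S. Feng and W. Sun. Dynamical models for the two-parameter Poisson-Dirichlet distribution and the Pitman-Yor process. arXiv:2606.08925 (2026).

\bibitem{FW} S. Feng and F.-Y. Wang. A class of infinite-dimensional diffusion processes with connection to population genetics. {\it J. Appl. Probab.} {\bf 44}, 938--949 (2007).

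\bibitem{FRSW} N. Forman, D. Rizzolo, Q. Shi and M. Winkel. A two-parameter family of measure-valued diffusions with Poisson-Dirichlet stationary distributions. arXiv:2007.05250 (2020).

\bibitem{K} M. Kimura. Random genetic drift in a tri-allelic locus; exact solution with a continuous model. {\it Biometrics} {\bf 12}, 57--66 (1956).

\bibitem{LP} G. Last and B. Picker. Stochastic analysis for the Dirichlet-Ferguson process. arXiv:2603.07104 (2026).

\bibitem{MR} Z.M. Ma and M. R\"ockner. {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms.} Springer (1992).

\bibitem{M} U. Mosco. Composite media and asymptotic Dirichlet forms. {\it J. Funct. Anal.} {\bf 123}, 368--421 (1994).

\bibitem{ORS} L. Overbeck, M. R\"ockner and B. Schmuland. An analytic approach to Fleming-Viot processes with interactive selection. {\it Ann. Probab.} {\bf 23}, 1--36 (1995).

\bibitem{P} L. Petrov. Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. {\it Funct. Anal. Appl.} {\bf 43}, 279--296 (2009).

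\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. {\it Ann. Probab.} {\bf 25}, 855--900 (1997).

\bibitem{S} B. Schmuland. {\it Lecture Notes on Dirichlet Forms.}

\end{thebibliography}

\end{document}
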